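\documentclass[reqno,oneside]{amsbook}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remintro}{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
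\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Generating Finite Classical Groups\\ by Two Prescribed Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems on $\frac32$-generation, uniform spread and $(2,3)$-generation all say that certain pairs of conjugacy classes of a finite simple group contain a generating pair. Which pairs of classes do so?

We answer this question for classical groups of large dimension $n$ over an arbitrary finite field, unless both classes are very close to being quadratic. Conjugates of $x$ and $y$ generate the group if and only if the dimensions of the largest eigenspaces of $x$ and $y$ sum to at most $n$, with one further condition for symplectic groups in characteristic two. As a consequence, we determine all the conjugacy classes that witness $\frac32$-generation in these groups. We also show that random conjugates generate almost surely once the inequality holds with a margin of order $\log n$.

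The proof combines fixed point ratio estimates for elements of arbitrary order with a sieve on the lattice of invariant subspaces.
\end{abstract}

\maketitle

\chapter{Introduction}

Steinberg \cite{St} showed in 1962 that every finite simple group of Lie type is $2$-generated, and he suggested two strengthenings: one generator might be an involution, or it might be any prescribed nontrivial element. Both are now theorems. The first led to the study of $(2,3)$-generation and $(r,s)$-generation \cite{Ki,LS96,LS02}. The second, called \emph{$\frac32$-generation}, was established by Guralnick and Kantor \cite{GK}. They showed that the second generator can always be taken from one fixed conjugacy class, which is to say that the uniform spread $u(G)$ is positive. Breuer, Guralnick and Kantor \cite{BGK} proved that $u(G)\geq 2$. Harper \cite{Ha} completed the proof of the corresponding result for almost simple classical groups, and Burness, Guralnick and Harper \cite{BGH} then classified the finite $\frac32$-generated groups.

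These results are naturally expressed in the following terms.

\begin{definition}
Two conjugacy classes $C$ and $D$ of a group $G$ \emph{generate} $G$ if $\gen{x,y}=G$ for some $x\in C$ and $y\in D$. A class is a \emph{witness} if it generates $G$ with every nontrivial class.
\end{definition}

In \cite{BGK,BGH,GK,Ha}, a witness is designed for each group so that its elements have few maximal overgroups. Results on $(r,s)$-generation likewise leave one free to choose the classes. Behind both lies a question in which nothing may be chosen.

\begin{problem}
Which pairs of conjugacy classes generate a finite simple group?
\end{problem}

We study this problem for classical groups. Let $V=\F_q^n$, let $I$ be one of
\[
\GL_n(q),\quad \GU_n(q^{1/2}),\quad \Sp_n(q),\quad \Or^\varepsilon_n(q)\ \text{ ($q$ odd if $n$ is odd)},
\]
and let $\Omega$ be the derived subgroup of $I$. We call $I$ \emph{even symplectic} if $I=\Sp_n(q)$ with $q$ even. For $x\in I$, let $\nu(x)$ be the codimension of the largest eigenspace of $x$ over $\overline{\F}_q$.

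There are three elementary reasons why $\gen{x,y}$ might fail to contain $\Omega$. If $\nu(x)+\nu(y)<n$, then $x$ and $y$ have a common eigenvector. If $I$ is even symplectic and $\dim C_V(x)+\dim C_V(y)\geq n$, then they fix a common nonzero vector or a common quadratic form. Finally, if both satisfy quadratic polynomials, then every composition factor of $\gen{x,y}$ over $\overline{\F}_q$ has dimension at most two.

Our main theorem says that, outside a small neighbourhood of the third obstruction, the first two are the only ones. Call $x$ \emph{almost quadratic} if $(x-\lambda)(x-\mu)$ has rank less than $(\log n)^4$ for some $\lambda,\mu\in\overline{\F}_q$.

\begin{thmintro}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$ and let $x,y\in I$, not both almost quadratic. Then $\gen{x^g,y}\geq\Omega$ for some $g\in\Omega$ if and only if
\begin{enumerate}
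\item $\nu(x)+\nu(y)\geq n$, and
\item $\dim C_V(x)+\dim C_V(y)<n$ if $I$ is even symplectic.
\end{enumerate}
\end{thmintro}

There is no restriction on $q$ or on the orders of $x$ and $y$. The same inequality is a sharp threshold for random generation.

\begin{thmintro}\label{thm:random}
There is an absolute constant $c$ with the following property. Let $n\geq n_0$, let $x,y\in I$ and assume that $s=\nu(x)+\nu(y)-n$ is at least $c\log n$. Then $\gen{x^g,y}\geq\Omega$ for a proportion at least $1-q^{-s/5}$ of the elements $g\in\Omega$.
\end{thmintro}

Theorem~\ref{thm:main} determines all witnesses. In the next two statements, $G=\Omega/Z(\Omega)$ is a finite simple classical group with $n\geq n_0$, and eigenspaces refer to a preimage in $\Omega$.

\begin{thmintro}\label{thm:witness}
The class of $y\in G$ is a witness if and only if
\begin{enumerate}
\item every eigenspace of $y$ over $\overline{\F}_q$ has dimension at most $1$, or at most $2$ if $G$ is an orthogonal group of even dimension, and
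\item $C_V(y)=0$ if $I$ is even symplectic.
\end{enumerate}
\end{thmintro}

It also shows when Steinberg's two requirements can be met simultaneously.

\begin{thmintro}\label{thm:involution}
Let $y\in G$. If $\nu(y)<n/2$, then $y$ generates $G$ with no involution. If $\nu(y)\geq n/2+2$ and $y$ is not almost quadratic, then $y$ generates $G$ with some involution.
\end{thmintro}

\begin{remintro}
The closest earlier results concern algebraic groups. Gerhardt \cite{Ge} determined the tuples of classes that topologically generate $\operatorname{SL}_n$. Burness, Gerhardt and Guralnick \cite{BGG} did the same for classes of prime order modulo the centre in symplectic and orthogonal groups. The three obstructions above appear in their work, whose finite applications concern fixed rank and $q\to\infty$. Eberhard and Garzoni \cite{EG} studied random generation by two given classes of a symmetric group. Fulman, Garzoni and Guralnick \cite{FGG} studied generation by a given element and a random element of a coset of the socle. We know of no earlier criterion for two arbitrary classes of a classical group of large dimension over a given finite field.
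\end{remintro}

\begin{remintro}
Our solution of the Problem for classical groups is incomplete in two ways. We do not treat $n<n_0$, and we have not computed $n_0$. We also do not treat pairs in which both elements are almost quadratic. Such a pair has $\nu(x)+\nu(y)<n+(\log n)^4$. Theorems~\ref{thm:random} and~\ref{thm:witness} do not need this second restriction.
\end{remintro}

Let us describe the method. As in the probabilistic method of \cite{GK}, we begin by bounding the expected number of maximal subgroups that contain $y$ and a random conjugate of $x$. Since $y$ is arbitrary, we cannot list its overgroups. Since the criterion is exact, we cannot replace $x$ by a power of prime order. We therefore bound fixed point ratios of arbitrary elements in terms of the dimensions of their centralisers. This proves Theorem~\ref{thm:random}.

At the threshold, the expected number of common invariant subspaces can exceed one, so the union bound fails. The excess comes from $y$-invariant subspaces inside the largest eigenspace of $x^g$, and we remove these by a version of Brun's pure sieve. When $\nu(x)$ is very small, our estimates for irreducible subgroups are also too weak. In that case we use a Sidon set of exponents $j$ to prescribe the mutual position of several conjugates $x^{gy^j}$. These conjugates then induce a full classical group on a section of $V$, which excludes the irreducible maximal subgroups.

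Chapter~\ref{c:prelim} collects background material. Chapter~\ref{c:fpr} gives the fixed point ratio estimates and Chapter~\ref{c:sieve} gives the sieve. The main theorems are proved in Chapter~\ref{c:proofs}.

\chapter{Preliminaries}\label{c:prelim}

\subsection*{Notational conventions}
Groups act on the right and logarithms have base two. We write $\ell=\log n$. All implied constants are absolute, and $n$ is always assumed to be sufficiently large.

\section{Classical groups}\label{s:groups}

Write $F=\F_q$. Let $F_0=\F_{q_0}$, where $q_0=q^{1/2}$ if $I$ is unitary and $q_0=q$ otherwise. Let $\delta=1$ if $I$ is linear and $\delta=\frac12$ otherwise. Then $|I|=q^{\delta n^2+O(n)}$ and $|I:\Omega|\leq 4q$.

If $I$ is not linear, then $(\cdot,\cdot)$ denotes its bilinear or sesquilinear form. The \emph{Gram data} of a tuple of vectors are the values of this form on pairs of entries, together with the values of the quadratic form if $I$ is orthogonal. If $I$ is linear, then $(\cdot,\cdot)$ is the pairing of $V$ with $V^*$. In this case each entry of a tuple is taken from $V$ or from $V^*$, and the Gram data are the pairings between entries of the two kinds. By Witt's lemma, $I$ is transitive on the linearly independent tuples with given Gram data.

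Suppose that $I$ is even symplectic. By a \emph{quadratic form} we then mean one that polarises to $(\cdot,\cdot)$. If $Q_0$ is one such form, then the others are $Q_v=Q_0+(\cdot,v)^2$ for $v\in V$. The group $I$ has two orbits on these forms. Each has size at least $q^n/3$, and they are distinguished by the absolute trace of $Q_0(v)$. The action on the parameter $v$ is affine, so there is an $I$-module $\Vh=V\oplus F$, with submodule $V$, in which $(v,1)$ corresponds to $Q_v$. Every $h\in I$ fixes a quadratic form \cite{Dye}, so the forms fixed by $h$ correspond to a coset of $C_V(h)$.

If $I$ is linear, put $\Vh=V\oplus V^*$. In this case a \emph{subspace} of $\Vh$ will always mean one of the form $W_1\oplus W_2$ with $W_1\leq V$ and $W_2\leq V^*$. In all remaining cases put $\Vh=V$.

\section{Elements}

Let $h$ be an invertible linear map of a space $M$. For $\lambda\in\Fb$ and $j\geq1$, let $a_{\lambda,j}(M)$ be the number of Jordan blocks with eigenvalue $\lambda$ and size at least $j$. The \emph{type} of $h$ is the list $a_1\geq a_2\geq\cdots$ of the nonzero numbers $a_{\lambda,j}(M)$. Put
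\[
c(h)=c(M)=\sum_i a_i^2=\dim\End_{F\gen h}(M).
\]
For $h\in I$ we have $\sum a_i=n$ and $\nu(h)=n-a_1$. The least rank of a product $(h-\lambda)(h-\mu)$ is $n-a_1-a_2$, where $a_2=0$ if $h$ is scalar. The \emph{gap} of $h$ is
\[
\gamma(h)=a_1-a_2\geq n-2\nu(h).
\]

\begin{lemma}\label{lem:c}
Let $M$ have an $h$-invariant filtration with quotients $M_1,\dots,M_r$.
\begin{enumerate}
\item We have $c(M)^{1/2}\leq\sum_i c(M_i)^{1/2}$.
\item If $h$ is scalar on each $M_i$, then $c(M)\geq\sum_i(\dim M_i)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c(M)\leq\sum_{i,k}\dim\Hom(M_i,M_k)$, and
\[
\dim\Hom(M_i,M_k)=\sum_{\lambda,j}a_{\lambda,j}(M_i)\,a_{\lambda,j}(M_k)\leq (c(M_i)c(M_k))^{1/2}.
\]
This gives (i). In (ii), let $d$ be the dimension of the variety of flags of the given shape. The maps that preserve a fixed flag and induce the given scalars form an affine space of dimension $d$. So the class of $h$ has dimension at most $2d=(\dim M)^2-\sum(\dim M_i)^2$.
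\end{proof}

For $x,y\in I$, write
\[
s=\nu(x)+\nu(y)-n,\qquad \Delta=n^2-c(x)-c(y).
\]
If $(a_i)$ is the type of $x$, then $c(x)\leq a_1^2+a_2\nu(x)=na_1-\gamma(x)\nu(x)$. Similarly $c(y)\leq n(n-\nu(y))$. Hence
\begin{equation}\label{eq:Delta}
\Delta\geq ns+\gamma(x)\nu(x).
\end{equation}

We use two standard estimates, valid in every dimension. The first follows from the description of centralisers in \cite{LSe,Wall}, and the second is in \cite{FG}:
\begin{equation}\label{eq:cent}
|C_I(h)|=q^{\delta c(h)+O(n)},\qquad \text{$I$ has at most $q^{O(n)}$ conjugacy classes.}
\end{equation}

\section{Subgroups}\label{s:subgroups}

Call a subgroup of $I$ \emph{nonsubspace} if it is irreducible, does not contain $\Omega$ and, when $I$ is even symplectic, fixes no quadratic form. By Aschbacher's theorem \cite{As}, in the form \cite[Theorem~1.2.1]{KL}, such a subgroup lies in a subgroup $H\leq I$ of one of the following kinds.
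\begin{enumerate}[(a)]
\item $H$ is imprimitive ($\cC_2$), a field extension subgroup ($\cC_3$), a tensor product subgroup ($\cC_4$) or a subfield subgroup ($\cC_5$), or $I$ is linear and $H$ is the similarity group of a form ($\cC_8$).
\item $H$ normalises a group of symplectic type ($\cC_6$) or is tensor induced ($\cC_7$).
\item $H=N_I(L)$, where $L$ is an absolutely irreducible quasisimple group belonging to the collection $\cS$.
\end{enumerate}
The next lemma depends on the Classification of Finite Simple Groups.

\begin{lemma}\label{lem:subgroups}
\begin{enumerate}
\item In {\upshape(b)} and {\upshape(c)}, $|H|\leq q^{O(n\ell)}$.
\item The subgroups in {\upshape(a)--(c)} form at most $q^{O(n\ell)}$ conjugacy classes in $I$.
\item There is an absolute constant $c_1>0$ such that $\nu(h)\geq c_1\sqrt n$ for every nonscalar element $h$ of a group in {\upshape(b)} or {\upshape(c)}, unless $L$ is an alternating group and $V$ is its fully deleted permutation module.
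\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), parts (i) and (ii) follow from \cite[Chapter~4]{KL}. In (c), Liebeck's theorem \cite{Li} gives $|L/Z(L)|\leq\max\{q^{3n},(n+2)!\}$, which yields (i). There are at most two simple groups of each order, and a simple group $T$ has at most $|T|^2$ irreducible projective representations in a given characteristic. An absolutely irreducible group preserves at most one form of a given kind up to scalars, so each representation gives at most $q$ classes in $I$. This proves (ii).

Part (iii) for (c) is due to Hall, Liebeck and Seitz \cite{HLS}; see also \cite[Theorem~7.1]{GS}. In (b), let $B\trianglelefteq H$ be the group of symplectic type or the base group, together with the scalars. Its nonscalar elements have $\nu\geq\sqrt n$. This is clear for $\cC_6$, and for $\cC_7$ it follows from \cite[Lemma~3.7]{LS99}, which gives
\begin{equation}\label{eq:tensor}
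\nu(g_1\otimes g_2)\geq\nu(g_1)\dim V_2\qquad\text{for $g_i\in\GL(V_i)$.}
\end{equation}
Modulo scalars, $B$ contains its centraliser in $H$. So if $h\notin B$, then some commutator $[h,b]$ with $b\in B$ is nonscalar, and $2\nu(h)\geq\nu([h,b])\geq\sqrt n$.
\end{proof}

\section{Quadratic equations}

\begin{lemma}\label{lem:gauss}
Let $X$ be a finite $F_0$-space and let $\Phi\colon X\to F_0^r$ have quadratic forms as its coordinates. For $\psi\in F_0^r$, let $R_\psi$ be the radical of the polar form of $\psi\cdot\Phi$. Then every fibre of $\Phi$ has size $|X|q_0^{-r}(1+\eta)$, where
\[
|\eta|\leq\sum_{\psi\neq0}|X:R_\psi|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $F_0$. Squaring and substituting $v'=v+w$ gives $|\sum_{v}\chi(\psi\cdot\Phi(v))|^2\leq|X||R_\psi|$. Now apply Fourier inversion.
\end{proof}

\chapter{Fixed Point Ratios}\label{c:fpr}

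If $I$ is transitive on a set $\cT$ and $g\in I$ is uniformly random, then the expected number of common fixed points of $x^g$ and $y$ is
\begin{equation}\label{eq:expected}
\operatorname{fix}(x,\cT)\operatorname{fix}(y,\cT)/|\cT|.
\end{equation}
In this chapter we estimate this quantity for arbitrary $x$ and $y$.

\section{Subspace actions}

Let $1\leq k\leq n/2$. We consider the following $I$-orbits $\cT$ of $k$-spaces, which we call \emph{standard}. Each has a parameter $\beta$.
\begin{itemize}
\item If $I$ is linear, take the $k$-spaces of $V$ or of $V^*$, with $\beta=1$.
\item Otherwise, take an orbit of nondegenerate $k$-spaces, with $\beta=1$, or of totally singular $k$-spaces, with $\beta=\frac32$.
\item If $I$ is orthogonal and $q$ is even, also take the nonsingular $1$-spaces, with $\beta=\frac32$.
\end{itemize}
There are $O(1)$ standard orbits for each $k$, and
\begin{equation}\label{eq:orbit}
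|\cT|=q^{k(n-\beta k)+O(k)}.
\end{equation}
Every reducible subgroup of $I$ fixes a member of a standard orbit: take a minimal invariant subspace, and pass to its annihilator or orthogonal complement if its dimension exceeds $n/2$.

\begin{lemma}\label{lem:chains}
Suppose that $I$ is not linear and let $h\in I$. Then
\[
\sum_W q^{(2c(W)+c(W^\perp/W))/4}\leq q^{c(h)/4+O(k\ell)},
\]
where $W$ runs over the $h$-invariant $k$-spaces with $W\leq W^\perp$.
\end{lemma}

\begin{proof}
We count composition series, as is usual for fixed flags (compare \cite{Sp}). Let $M$ be an $F\gen h$-module and $f$ an irreducible polynomial of degree $d$. Write $a_{f,j}$ for $a_{\lambda,j}(M)$, where $f(\lambda)=0$. A simple submodule $S$ killed by $f(h)$ has \emph{height} $j$ if $j$ is maximal with $S\leq Mf(h)^{j-1}$. There are at most $q^{da_{f,j}}$ such submodules. Passing to $M/S$ lowers $a_{f,j}$ by one, so
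\begin{equation}\label{eq:drop}
c(M/S)=c(M)-d(2a_{f,j}-1).
\end{equation}

First we claim that a module $W$ of dimension $k$ has at least $q^{(c(W)-k)/2}$ composition series. Choose $f$ with $a=a_{f,1}>0$ and let $j$ be the least size of a block for $f$. Then $a_{f,j}=a$, and at least $q^{d(a-1)}$ simple submodules have height $j$. The claim follows by induction from \eqref{eq:drop}.

Next let $M$ carry a nondegenerate $h$-invariant form. Let $S\leq S^\perp$ be a simple submodule of height $j$ for $f$, and put $a=a_{f,j}$. The module $S^\perp$ is dual, or conjugate dual, to $M/S$. So $c(S^\perp)=c(M)-d(2a-1)$, and the $(f,j)$ part of $S^\perp$ is at least $a-1$. The height of $S$ in $S^\perp$ is at most $j$. A second use of \eqref{eq:drop} therefore gives $c(S^\perp/S)\leq c(M)-4d(a-1)$. At most $n$ pairs $(f,j)$ occur, so
\[
\sum_S q^{c(S^\perp/S)/4-\dim S}\leq n\,q^{c(M)/4}.
\]
Iterate this, starting with $M=V$. The sum of $q^{c(W^\perp/W)/4}$ over all pairs consisting of a subspace $W$ as in the statement and a composition series of $W$ is then at most $kn^kq^{k+c(h)/4}$. The first claim completes the proof.
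\end{proof}

Let $h$ have type $(a_i)$. Call a sequence $(k_i)$ in $\frac12\mathbb Z$ \emph{admissible} if $0\leq\beta k_i\leq a_i$ and $\sum k_i=k$.

\begin{lemma}\label{lem:fix}
Let $\cT$ be a standard orbit. Then $\operatorname{fix}(h,\cT)\leq q^{m+O(k\ell)}$, where $m$ is the maximum of $\sum k_i(a_i-\beta k_i)$ over admissible sequences. If $a_1>a_2$ and we count only subspaces not contained in the largest eigenspace $E$ of $h$, then we may restrict to sequences with $k_1<k$.
\end{lemma}

\begin{proof}
Let $\beta=1$. There are at most $q^k$ isomorphism types of submodule $M$ of dimension $k$. Index the parts $k_i$ of $M$ by the same pairs $(\lambda,j)$ as the $a_i$. Since $|\Aut M|\geq2^{-k}|\End M|$, the number of submodules isomorphic to $M$ is at most
\[
|\Hom(M,V)|/|\Aut M|\leq 2^kq^{\sum k_i(a_i-k_i)}.
\]
If $k_1=k$, then these submodules lie in $E$. The same argument applies to $V^*$.

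Let $\beta=\frac32$. Over $\Fb$, choose an invariant filtration of $V$ with scalar quotients of dimensions $a_i$, whose first term is a largest eigenspace. It induces filtrations of $W$, $W^\perp/W$ and $V/W^\perp$. Let their quotients have dimensions $k_i'$, $m_i$ and $k_i''$, so that $a_i=k_i'+m_i+k_i''$. The sequence $k_i=(k_i'+k_i'')/2$ is admissible, and $k_1<k$ if $W\not\leq E$. Since $c(V/W^\perp)=c(W)$, Lemma~\ref{lem:c}(ii) gives
\[
c(h)-2c(W)-c(W^\perp/W)\leq\sum\left(a_i^2-2k_i^2-(a_i-2k_i)^2\right)=4\sum k_i(a_i-\tfrac32k_i).
\]
Thus each relevant $W$ contributes at least $q^{c(h)/4-m}$ to the sum in Lemma~\ref{lem:chains}.
\end{proof}

\begin{proposition}\label{prop:subspace}
Let $x,y\in I$ with $s\geq0$, and write $\gamma=\gamma(x)$ and $\nu=\nu(x)$. Let $\cT$ be a standard orbit of $k$-spaces and let $g\in I$ be uniformly random.
\begin{enumerate}
\item The probability that $x^g$ and $y$ fix a common member of $\cT$ is at most $q^{-sk/4+O(k\ell)}$.
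\item Suppose that $\nu\leq2n/3$ and $\gamma\nu\geq n$. The probability that they fix a common member of $\cT$ not contained in the largest eigenspace of $x^g$ is at most
\[
q^{-k\sqrt{\gamma\nu/n}/150+O(k\ell)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t=k/n\leq\frac12$ and $\varphi(z)=z(1-\beta z)$. Let $(a_i)$ be the type of $x$, let $(k_i)$ be admissible and put $t_i=k_i/a_i$. Then $\varphi(t_i)\geq0$ and $\sum a_i\varphi(t_i)=n\varphi(t)-\beta\sum a_i(t_i-t)^2$. Since $a_i\leq a_1-\gamma$ for $i\geq2$, we obtain
\[
\sum k_i(a_i-\beta k_i)=\sum a_i^2\varphi(t_i)\leq a_1n\varphi(t)-R,
\]
where
\[
R=\sum_{i\geq2}a_i\left(a_1(t_i-t)^2+\gamma\varphi(t_i)\right)\geq0.
\]
The same inequality holds for $y$, and there we discard the term $R$. Now $k(n-\beta k)=n^2\varphi(t)$ and $n\varphi(t)\geq k/4$. By \eqref{eq:expected}, \eqref{eq:orbit} and Lemma~\ref{lem:fix}, each probability is at most $q^{-sk/4-R+O(k\ell)}$, where $R$ is minimised over the relevant sequences for $x$. This proves (i).

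For (ii), note that $a_1\geq n/3$, and let $i\geq2$. If $t/2<t_i<3/5$, then $\varphi(t_i)\geq t/20$. Otherwise $|t_i-t|\geq t/5$. Summing over $i$ gives
\begin{equation}\label{eq:R}
R\geq\min\left\{\frac{\gamma\nu k}{20n},\ \frac{\nu k^2}{75n}\right\}.
\end{equation}
As $k_1<k$, we have $k_i\geq\frac12$ for some $i\geq2$. If $t_i<3/5$, then this index contributes at least $\gamma k_i/10$ to $R$, and otherwise it contributes at least $a_1/100$. So $R\geq\gamma/300$.

Since $\gamma\nu\geq n$, the first term in \eqref{eq:R} is at least $k\sqrt{\gamma\nu/n}/150$. The geometric mean of the second term and $\gamma/300$ is exactly this number. Hence $R\geq k\sqrt{\gamma\nu/n}/150$.
\end{proof}

\section{Nonsubspace actions}

We treat the subgroups in Section~\ref{s:subgroups}(a) together, using the fact that each normalises a semisimple subring of $\End(V)$.

\begin{lemma}\label{lem:ring}
Let $\cA\cong M_m(F_1)^t$ be a unital subring of $\End_F(V)$, where $F_1$ is a finite field. Assume that the simple $\cA$-modules occur in $V$ with equal multiplicities. If $h\in\GL(V)$ normalises $\cA$, then $|C_{\cA}(h)|\geq|\cA|^{c(h)/n^2}$.
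\end{lemma}

\begin{proof}
Write $q=p^f$ and extend scalars from $\F_p$ to $\Fb$. Then $\cA$ becomes a product of $r$ copies of $M_m(\Fb)$, where $rm^2=\dim_{\F_p}\cA$. The space $V$ becomes a sum of $f$ modules $V_\sigma$, each of dimension $n$ and with $c(V_\sigma)=c(h)$.

Let $O$ be an orbit of $h$ on the $r$ factors. Then $h^{|O|}$ acts on a factor in $O$ as conjugation by some matrix $g_O$, and $\dim_{\F_p}C_{\cA}(h)=\sum_Oc(g_O)$. Let $d_{O,\sigma}$ be the multiplicity in $V_\sigma$ of the simple module for a factor in $O$. By hypothesis,
\[
\sum_O|O|\,d_{O,\sigma}=n/m\qquad\text{and}\qquad\sum_\sigma d_{O,\sigma}=fn/(rm).
\]
On the isotypic component of $V_\sigma$ for the chosen factor in $O$, the element $h^{|O|}$ acts as $g_O\otimes g'$ for some $g'$. Triangularise $g'$. This gives a filtration of $V_\sigma$ having, for each $O$, exactly $d_{O,\sigma}$ quotients induced from scalar multiples of $g_O$. By Frobenius reciprocity, each such quotient $N$ has $c(N)=|O|\,c(g_O)$. Lemma~\ref{lem:c}(i) and the Cauchy--Schwarz inequality give
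\[
c(h)\leq\Big(\sum_Od_{O,\sigma}\sqrt{|O|\,c(g_O)}\Big)^2\leq\frac nm\sum_Od_{O,\sigma}\,c(g_O).
\]
Averaging over $\sigma$ yields $c(h)\leq\frac{n^2}{rm^2}\sum_Oc(g_O)$, as required.
\end{proof}

\begin{lemma}\label{lem:count}
Let $H$ be as in Section~{\upshape\ref{s:subgroups}(a)} and let $x\in I$. Then
\[
|x^I\cap H|\leq|H|^{1-c(x)/n^2}q^{O(n\ell)}\qquad\text{and}\qquad|I:H|\geq q^{\delta n^2/2-O(n\ell)}.
\]
\end{lemma}

\begin{proof}
According as $H$ lies in $\cC_2$, $\cC_3$, $\cC_4$, $\cC_5$ or $\cC_8$, it normalises the ring
\[
\cA=\textstyle\bigoplus_i\End(V_i),\quad\End_{F_1}(V),\quad1\otimes\End(V_2),\quad M_n(F_1)\quad\text{or}\quad\End(V),
\]
where $V_2$ is the larger tensor factor. Each of these rings is as in Lemma~\ref{lem:ring}, and $|F_1|^{mt}\leq q^n$. In the first four cases $|\cA|\leq q^{n^2/2}$. We use the structure of $H$ given in \cite[Chapter~4]{KL}.

Suppose that $I$ is linear and $H\notin\cC_8$. Then $\cA^\times$ has index at most $q^{O(n\ell)}$ in $H$, which gives the bound on $|I:H|$. Also $\cA^\times$ has at most $q^{O(n)}$ orbits on $\cA$ by conjugation. By the orbit counting lemma and Lemma~\ref{lem:ring},
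\[
|x^I\cap H|\,|\cA|^{c(x)/n^2}\leq\sum_{h\in H}|C_{\cA}(h)|\leq|H|\,q^{O(n)},
\]
and the result follows.

In the other cases $H$ preserves a form up to scalars. The adjoint involution $*$ preserves $\cA$ and commutes with the action of $H$. The group $U=\{a\in\cA: aa^*=1\}$ is a product of isometry groups, or is a general linear group if $*$ interchanges two factors. We have $|U|=|\cA|^{1/2}q^{O(n)}$, and $H\cap U$ has index at most $q^{O(n\ell)}$ in both $H$ and $U$. Again this gives the bound on $|I:H|$.

Let $\cA^\pm=\{a\in\cA:a^*=\pm a\}$. We claim that $U$ has at most $q^{O(n)}$ orbits on $\cA^\pm$. If $*$ interchanges two factors, then the orbits are similarity classes of matrices. Otherwise it suffices to consider one factor $M_m(F_1)$. The fixed points of $u\in U$ on $\cA^\pm$ correspond to $u$-invariant forms on $F_1^m$ with a prescribed symmetry. Decompose $F_1^m$ into cyclic $u$-modules $N_i$. Such a form is determined by its restrictions to $N_i\times N_j$ for $i\leq j$. All invariant forms make up a space of dimension $c(u)$, to which the pairs with $i=j$ contribute at most $m$. So $u$ has at most $|F_1|^{c(u)/2+m}$ fixed points. The claim follows from the orbit counting lemma and \eqref{eq:cent}.

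Consequently $H$ has at most $q^{O(n\ell)}$ orbits on the disjoint union of $\cA^+$ and $\cA^-$. The map $a\mapsto a-a^*$ shows that $|C_{\cA}(h)|\leq|C_{\cA^+}(h)||C_{\cA^-}(h)|$ for $h\in H$. By Lemma~\ref{lem:ring}, each element of $x^I\cap H$ has at least $|\cA|^{c(x)/(2n^2)}$ fixed points on this union. The orbit counting lemma finishes the proof as before.
\end{proof}

\begin{proposition}\label{prop:nonsubspace}
Let $x,y\in I$ with $\Delta\geq0$ and let $g\in I$ be uniformly random. Then $\gen{x^g,y}$ is nonsubspace with probability at most $q^{-\Delta/4+O(n\ell)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subgroups}(ii), it suffices to bound
\[
|I:H|\,\frac{|x^I\cap H|}{|x^I|}\,\frac{|y^I\cap H|}{|y^I|}
\]
for each $H$ in Section~\ref{s:subgroups}. By \eqref{eq:cent}, $|x^I|=|I|^{1-c(x)/n^2}q^{O(n)}$, and likewise for $y$. In (a), Lemma~\ref{lem:count} gives the bound $|I:H|^{-\Delta/n^2}q^{O(n\ell)}\leq q^{-\delta\Delta/2+O(n\ell)}$. In (b) and (c), Lemma~\ref{lem:subgroups}(i) gives the bound $|I||H|/(|x^I||y^I|)\leq q^{-\delta\Delta+O(n\ell)}$.
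\end{proof}

\chapter{A Sieve for Invariant Subspaces}\label{c:sieve}

Throughout this chapter, $x,y\in I$ satisfy conditions (i) and (ii) of Theorem~\ref{thm:main}. Write $\nu=\nu(x)$ and $\gamma=\gamma(x)$. We assume that
\begin{equation}\label{eq:standing}
\gamma\geq4\ell^3\quad\text{and the largest eigenspace of $x$ is $E=C_V(x)$.}
\end{equation}
Let $\cL$ be the set of $y$-invariant subspaces of $\Vh$. We call $g\in I$ \emph{good} if $x^g$ centralises no nonzero member of $\cL$.

Consider the homogeneous components of the socle of $\Vh$ as an $F\gen y$-module, treating $V$ and $V^*$ separately in the linear case. There are at most $2n$ of them. A component consisting of $b$ copies of a simple module of dimension $d$ will be said to have \emph{degree} $d$ and \emph{length} $b$. The hypotheses on $x$ and $y$ give $b\leq\nu$ for every component. In the even symplectic case this uses $\dim C_{\Vh}(y)\leq\dim C_V(y)+1\leq\nu$. In particular,
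\begin{equation}\label{eq:simple}
\text{a component of degree $d$ has at most $2q^{d(\nu-1)}$ simple submodules.}
\end{equation}

\section{The sieve}

\begin{proposition}\label{prop:sieve}
Let $g$ be a random element of $I$, not necessarily uniform, with the following properties.
\begin{enumerate}[\upshape(S1)]
\item If $W\in\cL$ and $\dim W\leq\gamma/10$, then $x^g$ centralises $W$ with probability $q^{-\nu\dim W}(1+O(1/n))$.
\item The probability that $x^g$ centralises a simple member of $\cL$ of dimension greater than $\gamma/10$ is $O(1/n)$.
\end{enumerate}
Then $g$ is good with probability at least $\ell^{-9}$.
\end{proposition}

\begin{proof}
Put $D=\lceil3\ell\rceil$ and $J=\lceil\ell\rceil$, so that $JD\leq\gamma/10$. By (S1), (S2) and \eqref{eq:simple}, the probability that $x^g$ centralises a simple member of dimension greater than $D$ is $O(nq^{-D})+O(1/n)=O(1/n)$.

Let $\Sigma$ be the sum of the components of degree at most $D$. Let $Z$ be the largest member of $\cL$ that lies in $\Sigma$ and is centralised by $x^g$. It remains to bound the probability that $Z=0$ from below.

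If $W\in\cL$ lies in $\Sigma$ and has components of degrees $d$ and lengths $b$, put $\mu(W)=\prod q^{d\binom b2}$. Let $e_j$ denote the $j$th elementary symmetric function. Associate with $Z$ the list $\zeta$ consisting of the numbers $q^{di}$ with $0\leq i<b$, for each of its components. By the $q$-binomial theorem, the sum of $\mu(W)$ over the members $W\leq Z$ of $\cL$ of composition length $j$ is $e_j(\zeta)$.

If $Z\neq0$, then $\zeta$ has an entry equal to $1$. Let $\zeta'$ be obtained by deleting it. Then $e_j(\zeta)=e_j(\zeta')+e_{j-1}(\zeta')$, so
\[
\sum_{j=0}^J(-1)^je_j(\zeta)=(-1)^Je_J(\zeta')\leq e_J(\zeta).
\]
If $Z=0$, then the left side is $1$ and $e_J(\zeta)=0$. Taking expectations gives
\begin{equation}\label{eq:bonf}
\mathbb P(Z=0)\geq\sum_{j=0}^J(-1)^j\,\mathbb E\,e_j(\zeta)-\mathbb E\,e_J(\zeta).
\end{equation}

Let $\alpha$ be the list consisting of the numbers $q^{d(i-\nu)}$ with $0\leq i<b$, for each component of $\Sigma$. By (S1) and the $q$-binomial theorem, $\mathbb E\,e_j(\zeta)=e_j(\alpha)(1+O(1/n))$ for $j\leq J$. Each entry of $\alpha$ is at most $\frac12$. There are at most $2q^d/d$ components of degree $d$, so the sum $A$ of the entries is at most $4(1+\ln D)$.

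Now $e_j(\alpha)\leq A^j/j!$. Hence $\sum_je_j(\alpha)=O(\ell^4)$ and $\sum_{j\geq J}e_j(\alpha)=O(1/n)$. The right side of \eqref{eq:bonf} is therefore $\prod_i(1-\alpha_i)+O(\ell^4/n)$. Finally, $\prod_i(1-\alpha_i)\geq e^{-2A}\geq(eD)^{-8}$, and the result follows.
\end{proof}

\section{Uniformly random conjugates}

\begin{lemma}\label{lem:witt}
Let $W$ be any subspace of $\Vh$ of dimension $k\leq\gamma/10$ and let $g\in I$ be uniformly random. Then $x^g$ centralises $W$ with probability $q^{-k\nu}(1+O(q^{-\gamma/4}))$.
\end{lemma}

\begin{proof}
First suppose that $I$ is not linear and $W\leq V$. The radical of $E$ is $E\cap V(x-1)$, so the form on $E$ has rank at least $\gamma$. By Witt's lemma, the probability is $N(E)/N(V)$, where $N(X)$ is the number of independent $k$-tuples in $X$ having the Gram data of a fixed basis of $W$.

Let $X\in\{E,V\}$ and regard the Gram data as a map $X^k\to F_0^r$. The polar form of a nontrivial linear combination of its coordinates is, up to a trace, the tensor product of a nonzero $k\times k$ matrix with the form on $X$. The matrix determines the combination. If it has rank $j$, then the radical has index at least $q^{j\gamma}$. There are at most $q^{2jk}$ matrices of rank $j$. By Lemma~\ref{lem:gauss}, the number of tuples with the given data is
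\[
|X|^kq_0^{-r}\big(1+O(q^{2k-\gamma/2})\big).
\]
The same estimate for $(k-1)$-tuples shows that a proportion $O(kq^{2k}/|X|)$ of these tuples are dependent. Since $|X|\geq q^\gamma$, the result follows.

The linear case is identical. We take entries in $E$ and $C_{V^*}(x)$, and the pairing between these two spaces has rank at least $\gamma$.

Finally let $I$ be even symplectic and $W\not\leq V$. Then $W$ is spanned by $W\cap V$ and the vector corresponding to a quadratic form $Q$. Choose $Q_0$ to be fixed by $x$. The forms fixed by $x$ are the $Q_v$ with $v\in E$. The character sum bound in the proof of Lemma~\ref{lem:gauss} shows that a proportion $\frac12+O(q^{-\gamma/2})$ of them lies in each $I$-orbit. The same holds for the set of all forms. Hence $x^g$ fixes $Q$ with probability $q^{-\nu}(1+O(q^{-\gamma/2}))$. Conditional on this event, the distribution of $x^g$ is invariant under conjugation by $\Or(Q)$. So the first part of the proof applies to $\Or(Q)$ and $W\cap V$.
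\end{proof}

\chapter{Proofs of the Main Theorems}\label{c:proofs}

\section{Introduction}\label{s:cases}

The conditions of Theorem~\ref{thm:main} are necessary for all $x$ and $y$. If (i) fails, then $x^g$ and $y$ have a common eigenvector over $\Fb$. If (ii) fails, then either $C_V(x^g)\cap C_V(y)\neq0$, or these two spaces are complementary. In the second case every coset of one meets every coset of the other, so $x^g$ and $y$ fix a common quadratic form.

For sufficiency, assume (i) and (ii), and assume that $x$ and $y$ are not both almost quadratic. We distinguish two cases:
\begin{enumerate}[I]
\item $s\geq\ell^3$
\item $0\leq s<\ell^3$.
\end{enumerate}

In Case~II, we claim that one of the two elements has $\gamma\geq4\ell^3$ and $\nu\leq2n/3$. Say $\nu(x)\leq\nu(y)$. If $\nu(x)\leq n/2-2\ell^3$, then $x$ has these properties. Otherwise $\nu(x)\leq\nu(y)<n/2+3\ell^3$. Let $h\in\{x,y\}$ not be almost quadratic, and let $(a_i)$ be its type. Then
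\[
\gamma(h)=n-2\nu(h)+(n-a_1-a_2)>\ell^4-6\ell^3\geq4\ell^3,
\]
which proves the claim.

By symmetry, we may assume that this element is $x$. Its largest eigenspace is unique, so the corresponding eigenvalue $\lambda$ lies in $F$ and the scalar $\lambda$ lies in $I$. As $\Omega$ is perfect, we may replace $x$ by $\lambda^{-1}x$. Thus \eqref{eq:standing} holds.

Moreover, $x$ acts trivially on a direct summand of $V$ of dimension at least $\gamma$, which is nondegenerate if $I$ is not linear. Hence $C_I(x)\Omega=I$, and it suffices to find $g\in I$ with $\gen{x^g,y}\geq\Omega$.

Write $\nu=\nu(x)$ and $\gamma=\gamma(x)$. We divide Case~II into two subcases:
\begin{enumerate}[(a)]
\item $\nu>4\ell^3$
\item $1\leq\nu\leq4\ell^3$.
\end{enumerate}

\section{Case I: above the threshold}

This case follows from Theorem~\ref{thm:random}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
First let $g\in I$ be uniformly random. By Proposition~\ref{prop:subspace}(i), $\gen{x^g,y}$ is reducible with probability at most $\sum_{k\geq1}q^{-sk/4+O(k\ell)}$. By \eqref{eq:Delta} and Proposition~\ref{prop:nonsubspace}, it is nonsubspace with probability at most $q^{-ns/4+O(n\ell)}$. If $I$ is even symplectic, then \eqref{eq:expected} shows that it fixes a quadratic form with probability at most $6q^{-s}$.

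Restricting $g$ to $\Omega$ multiplies these bounds by at most $4q$. If $c$ is large enough, then the total is at most $q^{-s/5}$.
\end{proof}

\section{Case II(a): large support}

\begin{proposition}\label{prop:IIa}
In Case~{\upshape II(a)}, there exists $g\in I$ with $\gen{x^g,y}\geq\Omega$.
\end{proposition}

\begin{proof}
We have $\gamma\nu\geq n\ell^3$. Indeed, either $\nu\geq n/4$ and $\gamma\geq4\ell^3$, or $\gamma\geq n/2$ and $\nu>4\ell^3$.

Let $g\in I$ be uniformly random. Lemma~\ref{lem:witt} gives (S1). There are at most $2q^n$ simple members of $\cL$ of dimension greater than $\gamma/10$, and each contains a subspace of dimension $\lfloor\gamma/10\rfloor$. By the same lemma, the probability in (S2) is $O(q^{n-\gamma\nu/20})$. So Proposition~\ref{prop:sieve} shows that $g$ is good with probability at least $\ell^{-9}$.

Suppose that $g$ is good but $\gen{x^g,y}$ does not contain $\Omega$. If $I$ is even symplectic, then $\gen{x^g,y}$ fixes no quadratic form, since $g$ is good. So in all cases, either $\gen{x^g,y}$ is nonsubspace, or it fixes a member of a standard orbit that $x^g$ does not centralise. By \eqref{eq:Delta} and Propositions~\ref{prop:nonsubspace} and~\ref{prop:subspace}(ii), these events have total probability at most
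\[
q^{-n\ell^3/4+O(n\ell)}+\sum_{k\geq1}q^{-k\ell^{3/2}/150+O(k\ell)}<\frac1n<\ell^{-9}.\qedhere
\]
\end{proof}

\section{Case II(b): small support}

Fix a basis $u_1,\dots,u_\nu$ of $V(x-1)$ and write
\begin{equation}\label{eq:frame}
v(x-1)=\sum_{a=1}^\nu(v,u_a')\,u_a\qquad(v\in V).
\end{equation}
If $I$ is linear, then $u_a'\in V^*$, and we let $\mathbf u$ be the tuple of all the $u_a$ and $u_a'$. Otherwise the $u_a'$ are fixed linear combinations of the $u_a$, and we let $\mathbf u=(u_1,\dots,u_\nu)$. In both cases, $x^g$ is given by \eqref{eq:frame} with $\mathbf ug$ in place of $\mathbf u$.

Let $d$ be an even integer with $8\ell^3<d\leq9\ell^3$. Since $d>2\nu$, there is a decomposition $V=Z\oplus Z'$ with $\dim Z=d$, $V(x-1)\leq Z$ and $Z'\leq C_V(x)$. We take it to be orthogonal if $I$ is not linear. Then $x$ induces a nonscalar element of the classical group on $Z$. Write $\Omega(Z)$ for the derived subgroup of that group.

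A theorem of Guralnick and Saxl \cite[Theorem~4.2]{GS} states that if $T$ is a simple classical group of large dimension $d$ and $\theta$ is an automorphism of prime order, then $\gen{T,\theta}$ is generated by $d+1$ conjugates of $\theta$. Apply this to a power of $x$. With $M=d+1$, we obtain elements $1=g_1,g_2,\dots,g_M$ of $\Omega(Z)$ such that
\[
\gen{x^{g_1},\dots,x^{g_M}}\geq\Omega(Z).
\]

By the greedy algorithm, choose integers $j_1<j_2<\dots<j_M\leq M^3$, with $j_1=0$ and $j_2=1$, such that the differences $j_i-j_l$ for $i\neq l$ are distinct. Let $\cG$ be the set of $g\in I$ for which
\begin{equation}\label{eq:gadget}
(u_agy^{j_i},\,u_b'gy^{j_l})=(u_ag_i,\,u_b'g_l)\qquad\text{for all $a,b$ and all $i\neq l$.}
\end{equation}
For $i=l$ these equations hold automatically.

\begin{proposition}\label{prop:exists}
The set $\cG$ contains a good element.
\end{proposition}

\begin{proof}
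Let $\cX$ be the space of all tuples $\mathbf w$ of the same shape as $\mathbf u$. By Witt's lemma, the tuples $\mathbf ug$ with $g\in\cG$ are the linearly independent solutions of a system of $r$ quadratic equations over $F_0$, where $r\leq\ell^{O(1)}$. If $I$ is not linear, then the system prescribes the Gram data of $\mathbf w$ and the values $(w_ay^{j_i-j_l},w_b)$ for $i>l$. If $I$ is linear, then it prescribes the Gram data and the values $(w_ay^{j_i-j_l},w_b')$ for $i\neq l$.

Let $W\in\cL$ have dimension $k$. For now assume that $W\leq V$ if $I$ is even symplectic. Let $\cX_W$ be the space of tuples whose entries annihilate $W$, so that $|\cX:\cX_W|=q^{k\nu}$. Then $x^g$ centralises $W$ if and only if $\mathbf ug\in\cX_W$.

Suppose that $k\leq n/10$, and take a nontrivial linear combination of the $r$ quadratic forms. The exponents $j_i-j_l$ are distinct and nonzero. So some block of its polar form is, up to a trace, $(v,w)\mapsto(vP(y),w)$, where $P$ is a nonzero Laurent polynomial with exponents of absolute value at most $M^3$. Every eigenspace of $y$ has dimension at most $\nu$, so $P(y)$ has nullity at most $2M^3\nu$. The polar form therefore has rank at least $n-2M^3\nu-2k\geq n/2$ on $\cX_W$.

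A proportion at most $q^{-n/2}$ of the tuples in $\cX_W$ are dependent. By Lemma~\ref{lem:gauss}, the number of independent solutions in $\cX_W$ is
\begin{equation}\label{eq:solutions}
|\cX|\,q_0^{-r}q^{-k\nu}\big(1+O(q^{-n/5})\big).
\end{equation}

Now let $I$ be even symplectic, with $W$ spanned by $W\cap V$ and the vector corresponding to a quadratic form $Q$. The function $v\mapsto Q(vx^g)-Q(v)$ is the square of a linear form, and it vanishes on $C_V(x^g)$. Choose $v_a$ with $v_a(x-1)=u_a$. Evaluating at $v_ag$ shows that $x^g$ fixes $Q$ if and only if $Q(u_ag)=(v_a,u_a)$ for all $a$. Add these $\nu$ equations to the system on $\cX_{W\cap V}$. They contribute diagonal blocks with exponent zero, which the other equations do not. The rank bound is therefore unaffected, and \eqref{eq:solutions} holds again.

Taking $W=0$ shows that $\cG$ is nonempty. Let $g\in\cG$ be uniformly random. Then \eqref{eq:solutions} gives (S1). For (S2), note that $\gamma\geq n/2$, and let $W\in\cL$ be simple of dimension $k>\gamma/10$. The probability that $x^g$ centralises $W$ is at most $2q_0^r|\cX_W|/|\cX|=2q_0^rq^{-k\nu}$. By \eqref{eq:simple}, the probability in (S2) is at most $8nq^{r-n/20}$. The result now follows from Proposition~\ref{prop:sieve}.
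\end{proof}

\begin{proposition}\label{prop:IIb}
If $g\in\cG$ is good, then $\gen{x^g,y}\geq\Omega$.
\end{proposition}

\begin{proof}
Put $x_i=x^{gy^{j_i}}$ and $U_i=V(x_i-1)$. Let $K=\gen{x_1,\dots,x_M}$ and $Y=\sum_iU_i$. Note that $x_1=x^g$, that $U_2=U_1y$ and that $K\leq\gen{x^g,y}$. Every element $h\in K$ satisfies $\nu(h)\leq\dim Y\leq\ell^{O(1)}$.

\emph{Step 1: the module structure.}
The vectors $u_ag_i$ span $Z$, and no nonzero vector of $Z$ annihilates all the $u_b'g_l$. By \eqref{eq:gadget}, the assignment $u_agy^{j_i}\mapsto u_ag_i$ therefore extends to a linear surjection $\pi\colon Y\to Z$. By \eqref{eq:frame}, $\pi$ intertwines $x_i$ with $x^{g_i}$, and $K$ centralises $\ker\pi$ and $V/Y$. Thus $Z$ is the only nontrivial composition factor of $K$ on $V$, and it occurs once. The group induced by $K$ on $Z$ contains $\Omega(Z)$, and the kernel of this action is unipotent.

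We shall use the following observation.
\begin{equation}\label{eq:obs}
\text{$K$ centralises every submodule $W\leq V$ that does not involve $Z$.}
\end{equation}
Indeed, $\pi(W\cap Y)=0$ and $\pi$ is injective on $U_i$, so $W(x_i-1)\leq W\cap U_i=0$. In the linear case the analogous statement holds for $V^*$.

\emph{Step 2: subspace subgroups.}
Let $W\leq V$ be invariant under $\gen{x^g,y}$. One of $W$ and $V/W$ does not involve $Z$. By \eqref{eq:obs}, $x^g$ centralises either $W$ or the annihilator $W^\perp$. Since $g$ is good, $W$ is $0$ or $V$. If $I$ is even symplectic, then goodness also shows that $\gen{x^g,y}$ fixes no quadratic form.

\emph{Step 3: nonsubspace subgroups.}
It remains to show that $\gen{x^g,y}$ lies in no subgroup $H$ from Section~\ref{s:subgroups}. Suppose that it does.

Let $K_1$ be the last term of the derived series of $K$. It induces $\Omega(Z)$ on $Z$, and each of its nontrivial quotients maps onto the simple group $T=\Omega(Z)/Z(\Omega(Z))$. A suitable cyclic torus of $T$ contains an element of order at least $2^{d/3}$. Lift it to a semisimple element $z\in K_1$. Then $\nu(z)\leq d$.

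Suppose that $z$ permutes the summands of a direct sum decomposition of $V$, or the points of a set whose fully deleted permutation module is $V$. Then $z$ moves at most $2d+6$ summands or points. By Landau's theorem \cite{La}, the order of the induced permutation is at most
\begin{equation}\label{eq:landau}
\exp\big(O(\sqrt{d\log d})\big)<2^{d/3}.
\end{equation}

\emph{Collections $\cC_6$, $\cC_7$ and $\cS$.} Since $x^g\in H$, Lemma~\ref{lem:subgroups}(iii) shows that $V$ is the fully deleted permutation module for an alternating group $L\trianglelefteq H$. The perfect group $K_1$ lies in $L$, and this contradicts \eqref{eq:landau}.

\emph{Collection $\cC_2$.} By \eqref{eq:landau} and the property of the quotients of $K_1$, the group $K_1$ fixes every summand. Exactly one summand $V_1$ involves $Z$ as a $K_1$-module. As $K_1\trianglelefteq K$, the group $K$ fixes $V_1$ and the sum of the other summands. By \eqref{eq:obs}, it centralises the latter, so $U_i\leq V_1$ for all $i$. Since $U_2=U_1y$, the element $y$ fixes $V_1$. So does $x^g$, which contradicts Step~2.

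\emph{Collection $\cC_3$.} The perfect group $K_1$ commutes with a proper field extension $F_1$ of $F$. The multiplicity in $V$ of the absolutely irreducible module $Z$ is then divisible by $|F_1:F|$, a contradiction.

\emph{Collection $\cC_4$.} Write $V=V_1\otimes V_2$ with $\dim V_2\geq\sqrt n$. By \eqref{eq:tensor}, every element of $K$ is scalar on $V_1$. The multiplicity of $Z$ is then divisible by $\dim V_1$, a contradiction.

\emph{Collection $\cC_5$.} The perfect group $K_1$ is conjugate to a subgroup of $\GL_n(F_1)$ for a proper subfield $F_1$ of $F$. But its traces on $V$ differ by integers from the traces of $\Omega(Z)$ on $Z$, and these generate $F$.

\emph{Collection $\cC_8$.} Here $I$ is linear and $K_1$ preserves a nondegenerate form on $V$. So the natural module $Z$ for $\operatorname{SL}(Z)$ is isomorphic to its dual or conjugate dual, which is false. This completes the proof.
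\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:random} in Case~I, from Proposition~\ref{prop:IIa} in Case~II(a), and from Propositions~\ref{prop:exists} and~\ref{prop:IIb} in Case~II(b).

\section{Witnesses and involutions}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
The least value of $\nu$ on noncentral elements of $\Omega$ is $2$ for orthogonal groups of even dimension. In the other cases it is $1$, attained by a transvection or by the negative of a suitable reflection. In the even symplectic case, a transvection has a fixed space of dimension $n-1$.

So the conditions of Theorem~\ref{thm:witness} say exactly that conditions (i) and (ii) of Theorem~\ref{thm:main} hold for every noncentral $x\in\Omega$. They are therefore necessary, by Section~\ref{s:cases}. They also imply that $y$ is not almost quadratic, so Theorem~\ref{thm:main} shows that they are sufficient.
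\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:involution}]
An involution of $G$ lifts to an element $x$ whose square is scalar, so $\nu(x)\leq n/2$. This gives the first assertion.

On the other hand, $\Omega$ contains an involution $x$ with $\nu(x)\geq n/2-1$: take one for which $x-1$ has even rank within $1$ of $n/2$. If $\nu(y)\geq n/2+2$, then $\nu(x)+\nu(y)>n$. Both conditions of Theorem~\ref{thm:main} then hold, and the second assertion follows.
\end{proof}

\end{document}
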